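\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\gen}{\operatorname{gen}}

\begin{document}

\title[A short proof of the frame characterization]{A Short Proof of the Universal Frame Characterization of $C^\ast$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Asadi and Hassanpour-Yakhdani (2026)
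that the $c_0$-sums of algebras of compact operators are exactly the
$C^\ast$-algebras all of whose Hilbert modules have frames. Over any other
algebra, a frameless module is defined by the single formula
$\ip{x_s}{x_t}=a|a-\lambda|^{|s-t|}$, where $s,t$ are real and $\lambda>0$ is
an accumulation point of the spectrum of a positive contraction $a$.
\end{abstract}

\maketitle

\section{Introduction}

Frank and Larson \cite{FL} derived from Kasparov's stabilization theorem that countably generated Hilbert modules over unital $C^\ast$-algebras have frames, and asked what happens for larger modules. Li \cite[Theorem~1.1]{Li} found a frameless module over each infinite-dimensional commutative unital $C^\ast$-algebra. Amini, Asadi, Elliott, and Khosravi \cite{AAEK} treated commutative algebras without a unit and posed the problem for general algebras. Further frameless modules appear in \cite{AH16,AFH,Fufaev}.

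Over an algebra of compact operators, frames always exist, by work of Baki\'c and Gulja\v{s} \cite{BG}. Asadi and Hassanpour-Yakhdani \cite{AH} recently established the converse, so that
\[
 \text{all Hilbert $A$-modules have frames}
 \quad\Longleftrightarrow\quad
 A\cong\bigoplus_{j\in J}^{c_0}\K(H_j).
\]
We give a simpler proof of their theorem in its full form. Thus $A$ is arbitrary, frame sums need only converge ultraweakly, and it is enough to test either the full modules or those with at most $\aleph_1$ generators.

If $A$ is not of the above form, it contains a positive contraction $a$ whose spectrum accumulates at some $\lambda>0$. Our module has generators $x_s$, indexed by uncountably many real numbers, with
\[
 \ip{x_s}{x_t}=a\,|a-\lambda|^{|s-t|}.
\]
At a spectral value other than $\lambda$, the generator $x_s$ depends continuously on $s$, so the rational indices determine everything. At $\lambda$ itself, the generators are nonzero and pairwise orthogonal. In the presence of a frame, these two facts would make the index set countable.

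The strategy of approaching a nonseparable fibre through countably many separable ones is Li's \cite{Li}; see also \cite[proof of Theorem~2.8]{AAEK}. From \cite{AH} we take its noncommutative form: applying functional calculus to a kernel, and counting nonzero coefficients at spectral states and at a cluster point of them. The scalar kernel $r^{|s-t|}$ is the classical Ornstein--Uhlenbeck covariance, and its operator version is familiar from the dilation of contraction semigroups \cite[Chapter~I]{SNF}.

What is new here is the use of that kernel, and of continuity in a real parameter, in place of the tree constructions of \cite{Li,AH}. Positivity becomes a one-line Gram identity. The binary sequences, cutoff functions, block decomposition and auxiliary contractions of \cite{AH} are no longer needed. We also build the module directly, so we need neither the ambient module with its adjointable isometries nor the Kolmogorov decomposition theorem that supplies them there. Beyond elementary facts, we quote two earlier results, Propositions~\ref{prop:spectral} and~\ref{prop:compact}, both of which are also quoted in \cite{AH}.

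\section{Preliminaries and spectral states}

Let $A$ be a $C^\ast$-algebra. Spectra and functional calculus refer to its unitization $\widetilde A$, with $\widetilde A=A$ if $A$ has a unit. Our conventions for Hilbert modules are those of \cite{Lance}: the algebra acts on the right, and $\ip{x}{yc}=\ip xy c$. A module is \emph{full} when its inner products span a dense subspace of $A$. It is \emph{generated} by a set $G$ when the finite sums of elements $gc$, with $g\in G$ and $c\in A$, are dense.

\begin{definition}
Let $E$ be a Hilbert $A$-module and $I$ any set. We call $(u_i)_{i\in I}\subseteq E$ a \emph{frame} if, for some $C,D>0$ and all $x\in E$,
\[
 C\ip xx\le\sum_{i\in I}\ip{x}{u_i}\ip{u_i}{x}\le D\ip xx,
\]
where the finite partial sums are required to converge ultraweakly in $A^{**}$. A frame is \emph{standard} when they always converge in norm, and \emph{Parseval} when $C=D=1$ is allowed.
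\end{definition}

Each state $\omega$ of $\widetilde A$ defines a continuous seminorm $\|c\|_\omega=\omega(c^*c)^{1/2}$ on $\widetilde A$. From $c^*d^*dc\le\|d\|^2c^*c$ and the Cauchy--Schwarz inequality $\ip xu\ip ux\le\|u\|^2\ip xx$ \cite[Proposition~1.1]{Lance}, we get
\begin{equation}\label{eq:cs}
 \|dc\|_\omega\le\|d\|\,\|c\|_\omega,\qquad
 \|\ip ux\|_\omega^2\le\|u\|^2\,\omega(\ip xx).
\end{equation}
Since $\omega|_A$ extends to a normal positive functional on $A^{**}$, every frame satisfies
\begin{equation}\label{eq:frame}
 C\,\omega(\ip xx)\le\sum_{i\in I}\|\ip{u_i}{x}\|_\omega^2\le D\,\omega(\ip xx).
\end{equation}

As in \cite{AH}, an algebra satisfying the classical conditions below is said to be \emph{of compact-operator type}.

\begin{proposition}[{\cite[4.7.20]{Dixmier}}]\label{prop:spectral}
For a $C^\ast$-algebra $A$, each of these conditions implies the others:
\begin{enumerate}
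\item[(a)] $A$ has a faithful representation by compact operators.
\item[(b)] $A$ is isomorphic to a $c_0$-direct sum of algebras $\K(H_j)$.
\item[(c)] Every nonzero spectral value of a self-adjoint element of $A$ is isolated in its spectrum.
\end{enumerate}
\end{proposition}

Suppose that $A$ is not of compact-operator type. Taking the absolute value of an element violating (c) and rescaling it, we obtain $a\in A$ with $0\le a\le1$, a number $\lambda\in(0,1]$, and points $\lambda_n\in\sigma(a)\setminus\{\lambda\}$ converging to $\lambda$. Extend the character $f(a)\mapsto f(\lambda_n)$ of $C^*(1,a)$ to a state $\varphi_n$ of $\widetilde A$. Let $\varphi$ be a cluster point of $(\varphi_n)$ in the weak$^*$ compact state space of $\widetilde A$. Then
\begin{equation}\label{eq:states}
 \varphi_n(f(a))=f(\lambda_n),\qquad \varphi(f(a))=f(\lambda)
 \qquad\big(f\in C(\sigma(a))\big).
\end{equation}

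\section{The frame characterization}

Until the end of the proof of Theorem~\ref{thm:witness}, assume that $A$ is not of compact-operator type, and keep the notation of \eqref{eq:states}. Choose a set $S$ of cardinality $\aleph_1$ with $\mathbb Q\subseteq S\subseteq\mathbb R$. All zeroth powers, including $0^0$, are taken to be $1$.

\begin{lemma}\label{lem:module}
There is a Hilbert $A$-module $E$ with generators $x_s$, $s\in S$, such that
\begin{equation}\label{eq:gram}
 \ip{x_s}{x_t}=a\,|a-\lambda|^{|s-t|}.
\end{equation}
\end{lemma}
\begin{proof}
Let $F\subseteq S$ be finite. For $0<r\le1$, the matrix $(r^{|s-t|})_{s,t\in F}$ is the Gram matrix of the functions $r^{-s}\mathbf 1_{[0,r^{2s}]}$ in $L^2(\mathbb R)$, and for $r=0$ it is the identity. So it is positive for all $r\in[0,1]$, and it depends continuously on $r$. As $a\ge0$ and $|a-\lambda|\le1$, functional calculus shows that the elements $k_{st}=a|a-\lambda|^{|s-t|}$, $s,t\in F$, form a positive matrix over $A$. Hence
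\[
 \Big\langle\sum_s x_sc_s,\ \sum_t x_td_t\Big\rangle=\sum_{s,t}c_s^*k_{st}d_t
\]
is an $A$-valued semi-inner product on the free right $\widetilde A$-module with basis $(x_s)_{s\in S}$. Dividing by the null vectors and completing gives a Hilbert $A$-module $E$. The $x_s$ generate it over $A$, because $ye_\alpha\to y$ for every $y\in E$ and every approximate unit $(e_\alpha)$ of $A$.
\end{proof}

This one module yields all the converse implications.

\begin{theorem}\label{thm:witness}
The module $E$ has no frame.
\end{theorem}
\begin{proof}
Fix $u\in E$. We first observe that the set
\[
 S(u)=\{s\in S:\|\ip{u}{x_s}\|_\varphi>0\}
\]
is countable. Indeed, for $s\ne t$ and $c\in A$, formulas \eqref{eq:cs}, \eqref{eq:states} and \eqref{eq:gram} give
\[
 \|\ip{x_tc}{x_s}\|_\varphi\le\|c\|\,\|\ip{x_t}{x_s}\|_\varphi
 =\|c\|\,\lambda\cdot0^{|s-t|}=0.
\]
So $S(v)$ is finite whenever $v$ is a finite sum $\sum_t x_tc_t$. Now $u$ is the limit of a sequence of such sums $v_k$, and $S(u)\subseteq\bigcup_kS(v_k)$.

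Next, for each $n$, the function $s\mapsto\|\ip{u}{x_s}\|_{\varphi_n}$ is continuous on $S$. Indeed, since $\lambda_n\ne\lambda$, the same three formulas give
\[
 \|\ip{u}{x_s-x_t}\|_{\varphi_n}^2
 \le2\|u\|^2\lambda_n\big(1-|\lambda_n-\lambda|^{|s-t|}\big)\longrightarrow0
 \qquad(t\to s).
\]

Now suppose that $(u_i)_{i\in I}$ is a frame. A convergent sum of nonnegative numbers has only countably many nonzero terms, so by \eqref{eq:frame} the set
\[
 I_0=\{i\in I:\|\ip{u_i}{x_q}\|_{\varphi_n}>0
       \text{ for some $n\in\mathbb N$ and $q\in\mathbb Q$}\}
\]
is countable. Let $s\in S$. Since $\varphi(\ip{x_s}{x_s})=\lambda>0$, the lower bound in \eqref{eq:frame} provides an index $i$ with $\|\ip{u_i}{x_s}\|_\varphi>0$. As $\varphi$ is a cluster point of $(\varphi_n)$, we have $\|\ip{u_i}{x_s}\|_{\varphi_n}>0$ for some $n$. By continuity this persists when $s$ is moved to a nearby rational, so $i\in I_0$. Thus $S=\bigcup_{i\in I_0}S(u_i)$ is countable, a contradiction.
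\end{proof}

For the other direction we use the existence of orthonormal bases in modules over algebras of compact operators, together with the Parseval identity for such bases.

\begin{proposition}[{\cite[Theorems~1 and~4]{BG}}]\label{prop:compact}
Standard Parseval frames exist in all Hilbert modules over $C^\ast$-algebras of compact-operator type.
\end{proposition}

We can now deduce the main theorem of \cite{AH}.

\begin{theorem}\label{thm:main}
Let $A$ be any $C^\ast$-algebra. The statements below are equivalent.
\begin{enumerate}
\item[(i)] $A$ is of compact-operator type, that is, $A\cong\bigoplus_{j\in J}^{c_0}\K(H_j)$.
\item[(ii)] All Hilbert $A$-modules have standard Parseval frames.
\item[(iii)] All Hilbert $A$-modules have standard frames.
\item[(iv)] All Hilbert $A$-modules have frames.
\item[(v)] All Hilbert $A$-modules with at most $\aleph_1$ generators have frames.
\item[(vi)] All full Hilbert $A$-modules have frames.
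\end{enumerate}
For unital $A$, they hold exactly when $\dim A<\infty$. If some full Hilbert $A$-module has at most $\aleph_1$ generators, as is the case for $\sigma$-unital $A$, one may add:
\begin{enumerate}
\item[(vii)] All full Hilbert $A$-modules with at most $\aleph_1$ generators have frames.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:compact}, (i) implies (ii), which plainly implies (iii)--(vii). Each of (iii) and (iv) implies (v).

Suppose that (i) fails. Then (v) fails by Theorem~\ref{thm:witness}. Moreover, as observed in \cite{AH}, the first coordinates of a frame of $E\oplus M$ would form a frame of $E$, since $\ip{(u,w)}{(x,0)}=\ip ux$. So $E\oplus M$ is frameless for every Hilbert $A$-module $M$, and it is full when $M$ is. Taking $M=A$ refutes (vi), and taking a full $M$ with at most $\aleph_1$ generators refutes (vii).

When $A$ is $\sigma$-unital, a countable approximate unit generates the full module $A$. Finally, a $c_0$-sum of algebras $\K(H_j)$ is unital exactly when it is a finite sum of matrix algebras, and these sums are the finite-dimensional $C^\ast$-algebras.
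\end{proof}

\begin{remark}
The modules $E\subseteq E\oplus A$ have the same cardinal invariants as the pair constructed in \cite{AH}. Writing $\gen$ and $\dens$ for the least sizes of a generating set and of a dense set, we have $\gen(E)=\aleph_1$ and
\[
 \gen(E\oplus A)=\max\{\aleph_1,\gen(A_A)\},\qquad
 \dens(E\oplus A)=\max\{\aleph_1,\dens(A)\}.
\]
Indeed, if a countable set $G$ generated $E$, we could pick $s\in S\setminus\bigcup_{u\in G}S(u)$. Then \eqref{eq:cs} would give $\|\ip{y}{x_s}\|_\varphi=0$ for all $y\in E$, which is false for $y=x_s$. So $\gen(E)=\aleph_1$. The lower bounds for $E\oplus A$ follow by projecting onto the summands, since dense sets generate. For the upper bounds, join generating sets of the two summands, and note that the vectors $(\sum_s x_sc_s,c)$, with finite sums and with $c_s,c$ in a dense subset of $A$, are dense.
\end{remark}

\begin{example}
Let $a$ be the diagonal operator on $\ell^2$ with entries $1-1/n$, $n\ge1$, and let $\lambda=1$. The formula
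\[
 \ip{x_s}{x_t}=\operatorname{diag}\big((1-1/n)\,n^{-|s-t|}\big)_{n\ge1}
\]
defines a frameless module over every $C^\ast$-subalgebra of $B(\ell^2)$ containing $a$. This covers the algebra of convergent sequences, $\ell^\infty$, the Toeplitz algebra, $B(\ell^2)$, and the algebra $\K(\ell^2)+\mathbb C1$ studied in \cite{AH16,AFH}.
\end{example}

\end{document}
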